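\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amssymb,dsfont,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\PP{\mathcal P}
\newcommand\RR{\mathcal R}
\newcommand\un{\mathds 1}
\newcommand\eps{\varepsilon}
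\newcommand\FH{\mathrm{FH}}
\newcommand\sa{\mathsf a}
\newcommand\ssb{\mathsf b}

\begin{document}

\title[Boundaries and generic random walks]{Furstenberg--Hamana boundaries of Drinfeld doubles and Poisson boundaries of generic random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habbestad, Hataishi and Neshveyev identified the Furstenberg--Hamana boundary of the Drinfeld double of a compact quantum group $G$ with the Poisson boundary of $\hat G$, assuming that the quantum dimension function is weakly amenable. We compare the two boundaries without this assumption. For every $G$ with countably many irreducible classes, a separable quotient of the Furstenberg--Hamana boundary is a uniquely stationary topological model of the Poisson boundary of a generic random walk. In particular, every countable group has a random walk whose Poisson boundary is realized on a minimal strongly proximal compact space.

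We also prove that, for a generating random walk, the two boundaries coincide exactly when the classical part of the Poisson boundary is finite, and we show that this can happen without weak amenability. Both theorems hold for rigid C$^*$-tensor categories.
\end{abstract}

\maketitle

\section*{Introduction}

The two boundaries that originate in Furstenberg's work~\cite{Fu} are of different nature. One is a measure space that depends on a random walk, and the other is a compact space that depends only on the group. They agree for semisimple Lie groups. For an amenable countable group the Furstenberg boundary is a point, and by the theorem of Kaimanovich--Vershik~\cite{KV} and Rosenblatt~\cite{Ro} so is the Poisson boundary of a suitable generating random walk.

Poisson boundaries of discrete quantum groups were introduced by Izumi~\cite{Iz}, and their Furstenberg boundaries by Kalantar, Kasprzak, Skalski and Vergnioux~\cite{KKSV}. For a compact quantum group $G$, Habbestad, Hataishi and Neshveyev~\cite{HHN} showed that the natural topological counterpart of the Poisson boundary of $\hat G$ is the Furstenberg--Hamana boundary $\partial_\FH D(G)$ of the Drinfeld double. Their main result \cite[Theorem~3.10]{HHN}, which builds on~\cite{HY,NY2}, says that the two boundaries coincide if the quantum dimension function of $G$ is weakly amenable. For duals of discrete groups this hypothesis is amenability. Beyond it they treated the free unitary quantum groups, where the known model of the Poisson boundary~\cite{VV} turns out to be a quotient of $\partial_\FH D(G)$.

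We show that the conclusion reached in this example holds for all quantum groups, once the random walk is chosen generically in the sense of Baire. Our main result (Theorem~\ref{thm:main}) is that \emph{for every $G$ with countable $\Irr(G)$ there is a separable subalgebra $A\subset C(\partial_\FH D(G))$ such that, for generic $\mu\in\Prob(\Irr(G))$, the algebra $A$ has a unique $G$-invariant $\mu$-stationary state and its von Neumann completion is the Poisson boundary $H^\infty(\hat G,\mu)$}. These subalgebras exhaust $C(\partial_\FH D(G))$, and we characterize them intrinsically. There is also a version for uncountable $\Irr(G)$ (Theorem~\ref{thm:uncountable}).

As far as we know, this is new already for countable groups. There it says that a metrizable minimal strongly proximal space is the Poisson boundary of some random walk, equivalently of a generic one, if and only if one of its points has amenable stabilizer, and that such spaces always exist (Corollary~\ref{cor:groups}). For amenable groups this is the Kaimanovich--Vershik--Rosenblatt theorem. We have no control of the moments or the entropy of the measures, and ``generic'' cannot be replaced by ``generating'', even for free groups~\cite{CF}.

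One would like to take $A$ to be all of $C(\partial_\FH D(G))$, and we determine when this is possible (Theorem~\ref{thm:equal}). \emph{For a generating measure the two boundaries coincide if and only if the bounded harmonic functions on $\Irr(G)$ form a finite dimensional space. Such a measure exists if and only if the translates of some mean on $\Irr(G)$ span a finite dimensional space.} Weak amenability is the case of dimension one. It is suggested in \cite[Section~3.2]{HHN} that this might be the only case in which the boundaries coincide, but we give examples of dimension two.

The idea of adding to a measure a small multiple of an almost invariant one goes back to~\cite{KV,Ro}. The closest results for groups that we know of are the following. Hartman and Kalantar~\cite{HK} used this idea to produce unique stationary states on simple reduced group C$^*$-algebras, and they proved that uniquely stationary measurable boundaries are topological boundaries. Alpeev~\cite{Al} showed that their measures are generic, and he characterized C$^*$-simplicity by freeness of the action on the generic Poisson boundary. Wendt and Yamashita~\cite{WY} recently identified the two boundaries for locally compact groups that are products of a compact and an amenable subgroup. In our argument the role of an invariant mean is played by Hamana's projection onto the injective envelope. A minimax argument turns its rigidity into estimates that are uniform over all invariant states, and these give maximality of the boundary with no use of entropy.

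Section~\ref{sec:prelim} collects the results of~\cite{HHN} that we need. The main theorem is proved in Section~\ref{sec:generic}. Section~\ref{sec:equal} deals with equality of the boundaries, and Section~\ref{sec:cat} with tensor categories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Yetter--Drinfeld algebras}\label{ssec:YD}

Our conventions are those of~\cite{HHN}. For a compact quantum group $G$ we write
$$
I=\Irr(G),\qquad d_s=\dim_qU_s,\qquad N=\ell^\infty(\hat G),\qquad B=C(\partial_\FH D(G)).
$$
By a \emph{YD-algebra} we mean a unital Yetter--Drinfeld $G$-C$^*$-algebra, with the actions of $G$ and $\hat G$ denoted by $\alpha$ and $\beta$. \emph{Equivariant} means $D(G)$-equivariant. For a Yetter--Drinfeld von Neumann algebra $M$, the norm closure of the regular elements is a YD-algebra $\RR(M)$.

For a $G$-C$^*$- or $G$-von Neumann algebra $A$ and $U\in\Rep G$, put
$$
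A_U=\{x\in A\otimes B(H_U): U_{31}^*(\alpha\otimes\iota)(x)U_{31}=1\otimes x\}.
$$
This is the fixed point algebra of an action of $G$. Hence it is the range of a conditional expectation, which is normal in the von Neumann case. As $U$ varies, the matrix entries of the elements of $A_U$ span the $*$-algebra of regular elements of $A$. A $G$-equivariant ucp map $T\colon A\to A'$ induces maps $T\otimes\iota\colon A_U\to A'_U$, which we again denote by $T$. We have $N^G=\ell^\infty(I)$ and $N_U=\ell^\infty\text{-}\bigoplus_s\End(U_s\otimes U)$.

Call $J\subset I$ \emph{closed} if it is the set of irreducible classes of a quotient $G_J$ of $G$. The Yetter--Drinfeld condition
$$
\alpha(x\rhd a)=x_{(1)}a_{(1)}S(x_{(3)})\otimes(x_{(2)}\rhd a_{(2)})
$$
shows that any countable set of regular elements of a YD-algebra lies in a unital $*$-subalgebra of countable dimension that is a module and a comodule over $\C[G_J]$, for every sufficiently large countable closed $J$. Its closure is a separable YD-algebra over $G_J$.

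\subsection{Random walks and boundaries}

We give $\Prob(I)$ the $\ell^1$-metric and the convolution defined by the fusion rules and the quantum dimensions, and we put $\bar\mu(s)=\mu(\bar s)$. A measure $\mu$ is \emph{symmetric} if $\bar\mu=\mu$, and \emph{generating} if the supports of its convolution powers cover $I$. For countable $I$, we say that a property holds for \emph{generic} $\mu$ if it holds on a comeagre subset of $\Prob(I)$ and also on a comeagre subset of the space of symmetric measures. A generic measure has full support.

Each $\mu\in\Prob(I)$ defines a normal $G$-invariant state $\phi_\mu$ on $N$ and a normal equivariant ucp map $P_\mu=(\phi_\mu\otimes\iota)\hat\Delta$. We have $P_\lambda P_\theta=P_{\theta*\lambda}$ and $\|P_\lambda-P_\theta\|_{\mathrm{cb}}\le\|\lambda-\theta\|$. The Poisson boundary
$$
H_\mu=H^\infty(\hat G,\mu)=\{x\in N:P_\mu x=x\}
$$
is a Yetter--Drinfeld von Neumann algebra. Its product $x\cdot y$ is a limit of Ces\`aro averages of $P_\mu^k(xy)$. By the Schwarz inequality,
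\begin{equation}\label{eq:CE}
x^*\cdot x\ge x^*x\qquad(x\in H_\mu\otimes B(H_U)).
\end{equation}
The counit $\hat\eps$ agrees on $H_\mu$ with all the states $\phi_{\mu^{*n}}$, so it is faithful on $H_\mu$ if $\mu$ is generating.

For a YD-algebra $A$, let $K(A)$ be the set of equivariant ucp maps $A\to N$. It is convex and compact in the topology of pointwise ultraweak convergence, and its elements take values in $\RR(N)$. We use the following facts from~\cite{HHN}.

\smallskip\noindent
(P1) \cite[Proposition~2.5]{HHN} The Poisson integral $\omega\mapsto\PP_\omega=(\omega\otimes\iota)\beta$ is an affine homeomorphism of the set of $G$-invariant states on $A$, which is the state space of $A^G$, onto $K(A)$.

\smallskip\noindent
(P2) \cite[Theorems~2.4 and~2.9, Corollary~2.8]{HHN} The algebra $B$ is $D(G)$-injective and braided-commutative. The $D(G)$-boundaries, that is, the YD-algebras on which all equivariant ucp maps are completely isometric, are up to isomorphism the YD-subalgebras $A\subset B$. The inclusion is the only equivariant ucp map $A\to B$.

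\smallskip
Put $\omega*\lambda=\phi_\lambda\PP_\omega$, so that $P_\lambda\PP_\omega=\PP_{\omega*\lambda}$. By a \emph{$\mu$-stationary state} we will always mean a $G$-invariant state with $\omega*\mu=\omega$. Such states exist by the Markov--Kakutani theorem, and they correspond to the elements of $K(A)$ with values in $H_\mu$.

\smallskip\noindent
(P3) \cite[Proposition~3.3 and its proof, Remark~3.4]{HHN} The algebra $\RR(H_\mu)$ is $D(G)$-injective. A YD-subalgebra of it on which $\hat\eps$ is the only $\mu$-stationary state is a $D(G)$-boundary. We have $\RR(H_\mu)\cong B$ if and only if $\hat\eps$ is the only $\mu$-stationary state on $\RR(H_\mu)$.

\smallskip
Two consequences of (P1) will be used repeatedly. Since states extend, every element of $K(A)$ extends to any YD-algebra containing $A$. Since $\Prob(I)$ is weak$^*$ dense in the set of means on~$I$, every element of $K(\RR(N))$ is a pointwise ultraweak limit of maps $P_\lambda$.

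\begin{definition}
Let $\mu$ be generating. A YD-algebra $A$ is a \emph{$\mu$-model} if it has a unique $\mu$-stationary state $\omega$ and $\PP_\omega\colon A\to H_\mu$ is an injective $*$-homomorphism with ultraweakly dense image.
\end{definition}

In this case $\PP_\omega$ extends to an isomorphism $\pi_\omega(A)''\cong H_\mu$, as $\hat\eps$ is faithful.

\section{Poisson boundaries of generic random walks}\label{sec:generic}

\subsection{Harmonic elements in compact convex sets}

Fix $U\in\Rep G$. Below $\D$ denotes a uniformly bounded family of nonempty ultraweakly compact convex subsets of $N_U$, each invariant under all the operators $P_\lambda$.

\begin{definition}
The family $\D$ is \emph{negligible} if for every $\xi\in(N_U)_*$ there are $D\in\D$ and $\lambda\in\Prob(I)$ such that $\re\xi(P_\lambda x)<1$ for all $x\in D$. A set $D$ is negligible if $\{D\}$ is.
\end{definition}

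By rescaling and uniform boundedness, it is enough to check this for a norm dense set of~$\xi$. The first lemma is a variant of Day's convexity argument.

\begin{lemma}\label{lem:minimax}
Let $\Phi\in K(\RR(N))$. Assume that for every $\xi\in(N_U)_*$ there is $D\in\D$ such that $\re\xi(\Phi x)<1$ for all $x\in D$. Then $\D$ is negligible.
\end{lemma}

\begin{proof}
Take $\xi$ and the corresponding $D$. The function $\re\xi(P_\lambda x)$ is affine in both variables and ultraweakly continuous in $x$. By the minimax theorem~\cite{Fa},
$$
\inf_\lambda\max_{x\in D}\re\xi(P_\lambda x)=\max_{x\in D}\inf_\lambda\re\xi(P_\lambda x).
$$
The maximum on the right is attained by upper semicontinuity. As $\Phi$ is a limit of maps $P_\lambda$, we have $\inf_\lambda\re\xi(P_\lambda x)\le\re\xi(\Phi x)<1$ for every $x\in D$. So both sides are less than $1$.
\end{proof}

\begin{proposition}\label{prop:Baire}
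Assume $I$ is countable and $\D$ is negligible. Then for generic $\mu$ the following holds: for every $\xi\in(N_U)_*$ there is $D\in\D$ such that $\re\xi(x)<1$ for all $P_\mu$-harmonic $x\in D$.

In particular, a negligible set contains no nonzero $P_\mu$-harmonic element for generic $\mu$.
\end{proposition}

\begin{proof}
Let $C>0$ bound the norms of the elements of the sets in $\D$. For $\xi\in(N_U)_*$, let $O_\xi$ be the set of $\mu$ for which there is $D\in\D$ with $\re\xi\le2$ on the $P_\mu$-harmonic elements of $D$. We claim that $O_\xi$ has dense interior.

Take $\mu_0\in\Prob(I)$ and $0<t<1$. The probability measure $\theta=t\sum_{k\ge0}(1-t)^k\mu_0^{*k}$ satisfies
$$
P_\theta\big(\iota-(1-t)P_{\mu_0}\big)=t\iota.
$$
Applying negligibility to $\xi P_\theta$, we find $D$ and $\lambda$ with $\re\xi(P_\theta P_\lambda x)<1$ on $D$. Since $P_{\bar\lambda}D\subset D$, we may replace $\lambda$ by $\bar\lambda*\lambda$ and so assume that $\lambda$ is symmetric. Put $\mu_1=(1-t)\mu_0+t\lambda$. If $P_\mu x=x$, then
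$$
x-(1-t)P_{\mu_0}x-tP_\lambda x=(P_\mu-P_{\mu_1})x.
$$
Applying $t^{-1}P_\theta$ we get
$$
\|x-P_\theta P_\lambda x\|\le t^{-1}\|\mu-\mu_1\|\,\|x\|.
$$
Hence $O_\xi$ contains a neighbourhood of $\mu_1$. As $\|\mu_1-\mu_0\|\le2t$, the claim follows. It also holds in the space of symmetric measures, because $\mu_1$ is symmetric if $\mu_0$ is.

Now let $(\xi_k)_k$ be dense in the separable space $(N_U)_*$. A generic $\mu$ lies in all the sets $O_{\xi_k}$. Given $\xi$, choose $k$ with $C\|4\xi-\xi_k\|<1$. Then the set $D$ provided by $\xi_k$ has the required property. For the last statement, note that $\re\xi(x)<1$ for all $\xi$ forces $x=0$.
\end{proof}

\subsection{Topological models}

For a YD-algebra $A$ and $a\in A_U$, consider the sets
\begin{align*}
D_1(a)&=\{T(a)-T'(a):T,T'\in K(A)\},\\
D_2(a)&=\{x\in N_U:0\le x\le T(a^*a)-T(a)^*T(a)\ \text{for some}\ T\in K(A)\},\\
D_3(a)&=\{y-T(a):y\in N_U,\ \|y\|\le1,\ T\in K(A)\}.
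\end{align*}
They are responsible for uniqueness, multiplicativity and density, respectively. They do not change when $A$ is enlarged. All three are ultraweakly compact, convex and invariant under the operators $P_\lambda$. This is clear for $D_1(a)$ and $D_3(a)$. For $D_2(a)$, the upper bound on $x$ is equivalent to
$$
\begin{pmatrix}1&T(a)\\T(a)^*&T(a^*a)-x\end{pmatrix}\ge0.
$$
This is a closed convex condition on $(x,T)$, and it is preserved by $(x,T)\mapsto(P_\lambda x,P_\lambda T)$.

\begin{proposition}\label{prop:criterion}
Assume $I$ is countable and $A$ is a YD-algebra such that, for every $U\in\Rep G$,
\begin{enumerate}
\item[(a)] $D_1(a)$ and $D_2(a)$ are negligible for all $a$ in a countable dense subset of $A_U$;
\item[(b)] the family $\{D_3(a):a\in A_U,\ \|a\|\le1\}$ is negligible.
\end{enumerate}
Then, for generic $\mu$, there is a unique $T\in K(A)$ with values in $H_\mu$, and $T\colon A\to H_\mu$ is a $*$-homomorphism with ultraweakly dense image.
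\end{proposition}

\begin{proof}
Up to equivalence there are countably many $U$. So a generic $\mu$ satisfies the conclusion of Proposition~\ref{prop:Baire} for all the families in (a) and (b) at once. Fix such a $\mu$, and let $T,T'\in K(A)$ take values in $H_\mu$.

For $a$ as in (a), the element $T(a)-T'(a)\in D_1(a)$ is harmonic, hence zero. Thus $T=T'$.

Next, $x=T(a^*a)-T(a)^*\cdot T(a)$ is harmonic. It is positive by the Schwarz inequality for $T\colon A\to H_\mu$, and it lies in $D_2(a)$ by~\eqref{eq:CE}. Hence $x=0$, and by continuity this holds for all $a\in A_U$. If $a=(a_{ij})$, then the diagonal entries of $x$ are sums of the positive elements $T(a_{ij}^*a_{ij})-T(a_{ij})^*\cdot T(a_{ij})$, so all of these vanish. The entries $a_{ij}$ span a dense $*$-subalgebra of $A$ as $U$ and $a$ vary. Therefore $T$ is a homomorphism.

Finally, let $\xi\in(N_U)_*$ vanish on $T(A_U)$, and let $y\in(H_\mu)_U$ with $\|y\|\le1$. For every $a\in A_U$ the element $y-T(a)\in D_3(a)$ is harmonic, and $\xi(y-T(a))=\xi(y)$. Hence $\re\xi(y)<1$. This applies to all scalar multiples of $\xi$, so $\xi(y)=0$. Thus $T(A_U)$ is ultraweakly dense in $(H_\mu)_U$. The closure of $T(A)$ therefore contains all regular elements of $H_\mu$, so it is $H_\mu$.
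\end{proof}

The hypotheses are supplied by the rigidity of $B$. In the next lemma $I$ is arbitrary.

\begin{lemma}\label{lem:rigid}
For every $a\in B_U$, the sets $D_1(a)$ and $D_2(a)$ are negligible.

Let $S$ be a subset of the unit ball $B_U^1$ of $B_U$, and assume that $j(S)$ is ultraweakly dense in $j(B_U^1)$ for some $j\in K(B)$. Then $\{D_3(a):a\in S\}$ is negligible.
\end{lemma}

\begin{proof}
Take $j\in K(B)$ and an equivariant ucp map $\pi\colon\RR(N)\to B$. We apply Lemma~\ref{lem:minimax} with $\Phi=j\pi$. By (P2), $\pi T=\iota$ for \emph{every} $T\in K(B)$. So $\pi$ vanishes on $D_1(a)$. If $x\in D_2(a)$, then the Schwarz inequality for $\pi$ gives
$$
0\le\pi(x)\le\pi T(a^*a)-\pi T(a)^*\,\pi T(a)=0.
$$
This proves the first statement.

For the second, given $\xi$, choose $a\in S$ with $\re\xi(j(a))>\|\xi j\|-1$, where the norm is computed on $B_U$. For $x=y-T(a)\in D_3(a)$ we then have
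$$
\re\xi(\Phi x)=\re\xi(j\pi(y))-\re\xi(j(a))<1.\qedhere
$$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a compact quantum group with countable $\Irr(G)$. Then every separable C$^*$-subalgebra of $C(\partial_\FH D(G))$ is contained in a separable YD-subalgebra that is a $\mu$-model for generic $\mu$.

Moreover, for a separable YD-algebra $A$ the following conditions are equivalent:
\begin{enumerate}
\item $A$ is a $\mu$-model for some generating $\mu$;
\item $A$ is a $\mu$-model for generic $\mu$;
\item $A$ is a $D(G)$-boundary, and it is an ultraweakly dense YD-subalgebra of a Yetter--Drinfeld von Neumann algebra $M$ such that $\RR(M)$ is $D(G)$-injective.
\end{enumerate}
\end{theorem}

\begin{proof}
Every element of $K(A)$ is isometric if $A\subset B$. So by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:rigid}, a separable YD-subalgebra $A\subset B$ is a $\mu$-model for generic $\mu$ as soon as there is $j\in K(B)$ such that
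\begin{equation}\label{eq:dense}
j(A_U^1)\ \text{is ultraweakly dense in}\ j(B_U^1)\ \text{for all}\ U.
\end{equation}

Fix any $j\in K(B)$. The unit ball of $N_U$ is compact and metrizable, so there is a countable set $S_U\subset B^1_U$ whose image is dense in $j(B_U^1)$. By Section~\ref{ssec:YD}, the given subalgebra and the entries of the elements of all the sets $S_U$ lie in a separable YD-subalgebra of $B$. It satisfies~\eqref{eq:dense}, which proves the first statement.

The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) follows from (P3) with $M=H_\mu$. Assume~(3). By (P2) we can view $A$ as a subalgebra of $B$. By injectivity, the embedding $A\to\RR(M)$ extends to an equivariant ucp map $k\colon B\to\RR(M)$. Take a normal $G$-invariant state $\omega$ on $M$ and put $j=\PP_\omega k$. Using the normal conditional expectation onto $M_U$ and Kaplansky's theorem, we see that $A_U^1$ is ultraweakly dense in $M^1_U$. As $\PP_\omega$ is normal, the closure of $j(A^1_U)=\PP_\omega(A^1_U)$ contains $\PP_\omega(M_U^1)\supset j(B_U^1)$. So~\eqref{eq:dense} holds, and (2) follows.
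\end{proof}

In particular, the sufficient condition for being a boundary given in (P3) is also necessary.

\begin{corollary}
Assume $\Irr(G)$ is countable. A separable YD-algebra is a $D(G)$-boundary if and only if, for some (equivalently, for generic) $\mu$, it is isomorphic to a YD-subalgebra of $\RR(H_\mu)$ with a unique $\mu$-stationary state.
\end{corollary}

\begin{proof}
One direction is (P3). Conversely, a separable boundary $A$ is contained in an algebra $A'$ that is a $\mu$-model for generic $\mu$. Every $\mu$-stationary state on $A$ has a $\mu$-stationary extension to $A'$ by the Markov--Kakutani theorem, so it is unique.
\end{proof}

When $I$ is uncountable there are no generating measures. As in \cite[Theorem~3.7]{HHN}, one has to pass to quotients of $G$.

\begin{theorem}\label{thm:uncountable}
Let $G$ be any compact quantum group. Given a countable set $J_0\subset\Irr(G)$ and a separable C$^*$-subalgebra $A_0\subset C(\partial_\FH D(G))$, there are a countable closed set $J\supset J_0$ and a separable C$^*$-subalgebra $A\supset A_0$ of $C(\partial_\FH D(G))$ that is a YD-algebra over $G_J$ and a $\mu$-model over $G_J$ for generic $\mu\in\Prob(J)$.
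\end{theorem}

\begin{proof}
We construct increasing sequences of countable closed sets $J_n$ and separable YD-algebras $A_n\subset B$ over $G_{J_n}$, $n\ge1$, starting with any pair containing $(J_0,A_0)$. Suppose $(J_n,A_n)$ is given. For each class of $U\in\Rep G_{J_n}$, choose a countable dense subset of $(A_n)_U$ and a countable dense set of normal functionals on $N_U$ supported on $J_n$, both containing the earlier choices. For every chosen $a$ and $\xi$, Lemma~\ref{lem:rigid} with $S=B^1_U$ gives measures $\lambda_1,\lambda_2,\lambda_3$ and an element $b\in B_U^1$ such that
$$
\re\xi P_{\lambda_1}<1\ \text{on}\ D_1(a),\qquad \re\xi P_{\lambda_2}<1\ \text{on}\ D_2(a),\qquad \re\xi P_{\lambda_3}<1\ \text{on}\ D_3(b).
$$
We include the supports of these measures in $J_{n+1}$ and the entries of $b$ in $A_{n+1}$. Further, $K(B)$ is compact and consists of isometries. So for $c\in B$ and $k\ge1$ there is a finite set $F\subset I$ with $\max_{s\in F}\|T(c)_s\|>\|c\|-1/k$ for all $T\in K(B)$. We include in $J_{n+1}$ such sets for all $k$ and all $c$ in a countable dense subset of $A_n$.

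Let $J=\bigcup_nJ_n$, and let $A$ be the closure of $\bigcup_nA_n$. The projection $r$ of $N$ onto its direct summand $\ell^\infty(\hat G_J)$ intertwines the operators $P_\lambda$ for $\lambda\in\Prob(J)$. By (P1), the Poisson integrals of $A$ over $G_J$ are the maps $rT|_A$ with $T\in K(B)$. They are isometric by the choice of the sets $F$. The sets $D_i(a)$ formed over $G_J$ are contained in the images under $r$ of those formed over~$G$. The chosen elements are dense in $A_U$, and the chosen functionals are dense in the predual of $\ell^\infty(\hat G_J)_U$. Hence Proposition~\ref{prop:criterion} applies to $G_J$ and $A$.
\end{proof}

Thus $C(\partial_\FH D(G))$ is always a directed union of models of Poisson boundaries.

\subsection{Discrete groups}

Let $\Gamma$ be a countable group and $G=\hat\Gamma$. Then $G$ acts trivially on $N=\ell^\infty(\Gamma)$, and $B$ is the $\Gamma$-injective envelope of $\C$, which is the algebra of functions on the Furstenberg boundary $\partial_{\mathrm F}\Gamma$~\cite{KK}. For a compact metrizable $\Gamma$-space $Y$, the algebra $C(Y)$ is a $\mu$-model if and only if $Y$ has a unique $\mu$-stationary measure $\nu$, this measure has full support, and $(Y,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$.

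\begin{corollary}\label{cor:groups}
For a compact metrizable $\Gamma$-space $Y$ the following conditions are equivalent:
\begin{enumerate}
\item $C(Y)$ is a $\mu$-model for some generating $\mu$;
\item $C(Y)$ is a $\mu$-model for generic $\mu$;
\item $Y$ is minimal and strongly proximal, and some point of $Y$ has amenable stabilizer.
\end{enumerate}
Every countable group admits such a space.
\end{corollary}

\begin{proof}
Existence and the equivalence of (1) and (2) are contained in Theorem~\ref{thm:main}. If (1) holds, then $Y$ is a quotient of $\partial_{\mathrm F}\Gamma$. The action on the Poisson boundary is amenable~\cite{Zi}, so almost all stabilizers are amenable~\cite{AEG}.

Conversely, assume (3), and let $y$ have amenable stabilizer $\Lambda$. Restriction to the orbit of $y$ embeds $C(Y)$ as an ultraweakly dense subalgebra of $M=\ell^\infty(\Gamma/\Lambda)$. An invariant mean on $\Lambda$ defines an equivariant ucp projection $\ell^\infty(\Gamma)\to M$. As $\ell^\infty(\Gamma)$ is $D(G)$-injective by \cite[Corollary~2.6]{HHN}, so is $M$. Hence condition (3) of Theorem~\ref{thm:main} holds.
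\end{proof}

\begin{example}
The Gromov boundary of a nonelementary hyperbolic group satisfies (3), so it is the Poisson boundary of a generic random walk. The random walks on free groups constructed by Chawla and Frisch~\cite{CF}, for which this fails, therefore belong to a meagre set.
\end{example}

\section{Equality of the boundaries}\label{sec:equal}

\subsection{The fixed point algebra}\label{ssec:center}

Since $B$ is braided-commutative, the algebras $B_U$ are the endomorphism algebras of a C$^*$-tensor category containing $\Rep G$, see~\cite{NY1} or \cite[Section~3.2]{HHN}. The endomorphism algebra of the unit is $Z=B^G$, so it is commutative, say $Z=C(X)$. For $f\in Z$ we have $f\otimes\iota_U=f\otimes1$ and $\iota_U\otimes f=(\iota\otimes\pi_U)\beta(f)$. With $j$ and $\pi$ as in the proof of Lemma~\ref{lem:rigid}, the identity $\pi j=\iota$ shows that $Z$ is a ucp retract of $\ell^\infty(I)$. Hence $X$ is extremally disconnected.

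Let $(R,\bar R)$ be a standard solution of the conjugate equations for $U$ in $\Rep G$, and let $d=\dim_qU$. Define a ucp map
$$
E_U\colon B_U\to Z,\qquad E_U(y)=d^{-1}\bar R^*(y\otimes\iota_{\bar U})\bar R.
$$
Since $z=(\iota_U\otimes R^*)\big((z\otimes\iota_{\bar U})\bar R\otimes\iota_U\big)$ for $z\in B_U$, we have the usual Pimsner--Popa inequality
\begin{equation}\label{eq:PP}
y\le d^2\,E_U(y)\otimes\iota_U\qquad(y\in B_U,\ y\ge0).
\end{equation}
Put $Q_s(f)=E_{U_s}(\iota_{U_s}\otimes f)$ and $Q_\lambda=\sum_s\lambda(s)Q_s$. If $\omega$ is a $G$-invariant state and $f\in Z$, then $\PP_\omega(f)\in\ell^\infty(I)$, and its value at $s$ is $\omega(Q_sf)$. Hence $(\omega*\lambda)|_Z=\omega Q_\lambda$. In particular, the $\mu$-stationary states on $B$ correspond to the $Q_\mu$-invariant probability measures on $X$.

\begin{lemma}\label{lem:support}
For $x\in X$ and $s\in I$, the measure $\delta_xQ_s$ has finite support. If $z\in\supp\delta_xQ_s$, then $x\in\supp\delta_zQ_{\bar s}$.
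\end{lemma}

\begin{proof}
Let $U=U_s$, and let $p,q\in Z$ be projections. Then $e=p\otimes\iota_U\otimes q$ is a projection with $E_U(e)=pQ_s(q)$. By~\eqref{eq:PP}, either $e=0$, in which case $pQ_s(q)=0$, or $\|pQ_s(q)\|\ge d_s^{-2}$. Letting $p$ run through small clopen neighbourhoods of $x$, we see that $Q_s(q)(x)$ is either $0$ or at least $d_s^{-2}$. So $\supp\delta_xQ_s$ has at most $d_s^2$ points.

Next, we have
$$
q\otimes\iota_{\bar U}\otimes p=(R^*\otimes\iota_{\bar U})(\iota_{\bar U}\otimes e\otimes\iota_{\bar U})(\iota_{\bar U}\otimes\bar R).
$$
By this identity and its counterpart for $\bar U$, we have $pQ_s(q)=0$ if and only if $qQ_{\bar s}(p)=0$. If $z\in\supp\delta_xQ_s$, it follows that $\|qQ_{\bar s}(p)\|\ge d_s^{-2}$ for all clopen neighbourhoods $p$ of $x$ and $q$ of $z$. Shrinking $q$ gives $Q_{\bar s}(p)(z)\ge d_s^{-2}$, as required.
\end{proof}

The use of Grothendieck's theorem in the next proof is borrowed from Lotz~\cite{Lo}.

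\begin{proposition}\label{prop:finite}
If $B$ has a unique $\mu$-stationary state for some $\mu\in\Prob(I)$, then $X$ is finite.
\end{proposition}

\begin{proof}
Let $\nu$ be the unique $Q_\mu$-invariant probability measure on $X$, and put $\sigma_n=\frac1n\sum_{k=1}^n\mu^{*k}$. For any sequence $(x_n)_n$ in $X$, all weak$^*$ cluster points of $\delta_{x_n}Q_{\sigma_n}$ are $Q_\mu$-invariant. So this sequence converges weakly$^*$ to $\nu$. On an extremally disconnected compact space, weakly$^*$ convergent sequences of measures converge weakly~\cite{Gr}, and hence on every Borel set. The measures $\delta_{x_n}Q_{\sigma_n}$ are atomic by Lemma~\ref{lem:support}. Therefore $\nu$ is concentrated on a countable set.

Choose an atom $z$ and put $c=\nu(\{z\})/2$. As the sequence $(x_n)_n$ was arbitrary, there is $n$ such that $(\delta_xQ_{\sigma_n})(\{z\})>c$ for all $x\in X$. Take a finite set $F\subset I$ with $\sigma_n(F)>1-c$. Then for every $x$ there is $s\in F$ with $z\in\supp\delta_xQ_s$. By Lemma~\ref{lem:support}, $X$ is the finite set $\bigcup_{s\in F}\supp\delta_zQ_{\bar s}$.
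\end{proof}

The size of $X$ can be read off from the fusion rules and the quantum dimensions. Define
$$
\kappa(G)=\min_m\,\dim\operatorname{span}\{m*\delta_s:s\in I\}\in\{1,2,\dots,\infty\},
$$
where $m$ runs through the states on $\ell^\infty(I)$. Conjugation interchanges left and right convolution, so $\kappa(G)=1$ if and only if the quantum dimension function is weakly amenable. The following lemma thus extends \cite[Corollary~3.11]{HHN}.

\begin{lemma}\label{lem:kappa}
The number $\kappa(G)$ is the minimal rank of $\Phi|_{\ell^\infty(I)}$ for $\Phi\in K(\RR(N))$, and it equals $\dim Z$. If it is finite, then all the algebras $B_U$ are finite dimensional.
\end{lemma}

\begin{proof}
The first statement follows from (P1), since $\PP_m(f)(s)=(m*\delta_s)(f)$ for $f\in\ell^\infty(I)$. For every $\Phi$ the map $\Phi j$ is isometric on $Z$, so the rank is at least $\dim Z$. Equality holds for $\Phi=j\pi$.

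If $\dim Z<\infty$, then by~\eqref{eq:PP} there is a positive functional $\tau$ on $B_U$ with $\|y\|\le\tau(y)$ for all $y\ge0$. So $B_U$ contains at most $\tau(1)$ mutually orthogonal positive elements of norm one, and is therefore finite dimensional.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:equal}
Let $G$ be a compact quantum group with countable $\Irr(G)$. For a generating measure $\mu$, we have an isomorphism of YD-algebras
\begin{equation}\label{eq:iso}
C(\partial_\FH D(G))\cong\RR(H^\infty(\hat G,\mu))
\end{equation}
if and only if the space $H^\infty(\hat G,\mu)^G$ of bounded harmonic functions on $\Irr(G)$ is finite dimensional. Its dimension is then $\kappa(G)$. Moreover, the following conditions are equivalent:
\begin{enumerate}
\item \eqref{eq:iso} holds for some $\mu$;
\item \eqref{eq:iso} holds for generic $\mu$;
\item $C(\partial_\FH D(G))$ has a unique $\mu$-stationary state for some $\mu$;
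\item $C(\partial_\FH D(G))$ is separable;
\item $\kappa(G)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(3) holds by (P3). Proposition~\ref{prop:finite} and Lemma~\ref{lem:kappa} give (3)$\Rightarrow$(5)$\Rightarrow$(4).

Assume (4). Then $X$ is metrizable and extremally disconnected, hence finite, so the algebras $B_U$ are finite dimensional. By Theorem~\ref{thm:main}, $B$ is a $\mu$-model for generic $\mu$. The image of $B_U$ is dense in $(H_\mu)_U$, and therefore equal to it. So the image of $B$ is $\RR(H_\mu)$, which proves (2).

It follows in particular that~\eqref{eq:iso} implies $\dim H_\mu^G=\kappa(G)<\infty$. Conversely, assume $\mu$ is generating and $\dim H_\mu^G<\infty$. Let $\omega$ be a $\mu$-stationary state on $\RR(H_\mu)$. As $\hat\eps$ is faithful, there is $0<t<1$ such that $t\omega\le\hat\eps$ on $H_\mu^G$. Hence $\hat\eps=t\omega+(1-t)\omega'$ for another $\mu$-stationary state $\omega'$. Taking Poisson integrals, we write the identity map of $\RR(H_\mu)$ as a convex combination $t\PP_\omega+(1-t)\PP_{\omega'}$ of ucp maps of this C$^*$-algebra into itself. Unitaries are extreme points of the unit ball, so $\PP_\omega=\iota$ and $\omega=\hat\eps$. Now~\eqref{eq:iso} follows from (P3).
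\end{proof}

\subsection{Quantum groups associated with trees}

We now show that the case $1<\kappa(G)<\infty$ occurs.

Fix an integer $q\ge2$. The group $\Gamma=\Z/(q+1)*\Z/(q+1)$ acts simply transitively on the set $E$ of edges of its Bass--Serre tree, which is $(q+1)$-regular and has vertices of two types $\sa$ and~$\ssb$. Let $L$ be the locally compact group of all type-preserving automorphisms of the tree, and let $L_o$ be the stabilizer of an edge $o$.

Let $\CC$ be the category of $L$-equivariant families $H=(H_{x,y})_{x,y\in E}$ of finite dimensional Hilbert spaces, supported on finitely many orbits and with the stabilizers acting continuously. It is a rigid C$^*$-tensor category with simple unit, with
$$
(H\otimes H')_{x,z}=\bigoplus_yH_{x,y}\otimes H'_{y,z},\qquad \bar H_{x,y}=\overline{H_{y,x}}.
$$
This is the category that Arano and Vaes~\cite{AV} attach to the pair $L_o<L$. A simple object is given by an orbit in $E\times E$ and an irreducible representation of the profinite stabilizer of a point in it. So there are countably many simple classes.

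Put $F(H)=\bigoplus_yH_{o,y}$. Let $\gamma_y\in\Gamma$ be the element with $\gamma_yo=y$. It identifies $F(H')$ with $\bigoplus_zH'_{y,z}$, and this gives unitaries $F(H)\otimes F(H')\to F(H\otimes H')$. They are associative, as $\gamma_{\gamma_yz}=\gamma_y\gamma_z$. So $F$ is a unitary fiber functor, and by Tannaka--Krein duality~\cite{Wo} we have $\CC\simeq\Rep G$ for a compact quantum group $G$.

The obvious solutions of the conjugate equations for $H$ have squared norms $\sum_y\dim H_{y,o}$ and $\sum_y\dim H_{o,y}$. Both equal $\dim F(H)$ by $\Gamma$-equivariance. As the quantum dimension is never less than the classical one, $\dim_qH=\dim F(H)$.

\begin{proposition}\label{prop:tree}
For this quantum group, $\kappa(G)=2$. Hence~\eqref{eq:iso} holds for generic $\mu$, although the quantum dimension function of $G$ is not weakly amenable.
\end{proposition}

\begin{proof}
The orbit of $(x,y)\in E\times E$ is determined by the types of the vertices crossed on the way from $x$ to $y$. So the orbits are indexed by the infinite dihedral group $W=\langle\sa,\ssb\mid\sa^2=\ssb^2=e\rangle$. Let $w\colon I\to W$ assign to a simple object its support. The formulas for $H\otimes H'$ and $\dim_qH$ show that $w_*$ takes the convolution on $I$ to the Iwahori--Hecke convolution on $W$. The latter is determined by
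$$
\delta_v*\delta_c=\begin{cases}\delta_{vc},&\text{if $v$ does not end with $c$},\\ q^{-1}\delta_{vc}+(1-q^{-1})\delta_v,&\text{if $v$ ends with $c$},\end{cases}\qquad c\in\{\sa,\ssb\}.
$$

If $\kappa(G)=1$, we get a mean $m$ on $W$ with $m*\delta_c=m$ for both $c$. For the set $W_c$ of words ending with $c$, this gives $m(W_c)=1-q^{-1}m(W_c)$, so $m(W_c)=q/(q+1)>1/2$. This is impossible, since $W_\sa$ and $W_\ssb$ are disjoint. Thus $\kappa(G)\ge2$.

For the opposite inequality, fix a Banach limit and let $m_\sa$ and $m_\ssb$ be the limits of $\delta_{(\ssb\sa)^n}$ and $\delta_{(\ssb\sa)^n\ssb}$. Then
$$
m_\sa*\delta_\ssb=m_\ssb,\qquad m_\sa*\delta_\sa=q^{-1}m_\ssb+(1-q^{-1})m_\sa,
$$
and the same holds with $\sa$ and $\ssb$ interchanged. So all the means $m_\sa*\delta_v$ lie in the span of $m_\sa$ and~$m_\ssb$. Choose a mean $m_1$ on $I$ with $w_*m_1=m_\sa$. Then $\PP_{m_1}$ has rank at most two on the space $\ell^\infty(W)\circ w\subset\ell^\infty(I)$.

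It remains to map $\ell^\infty(I)$ into this space. Let $L_n\lhd L_o$ be the pointwise stabilizer of the ball of radius $n$ around $o$. Let $V_n$ be the object supported on the diagonal with fiber $\ell^2(L_o/L_n)$ at $(o,o)$, and let $\sigma_n\in\Prob(I)$ be the distribution of its irreducible components, weighted by dimension. Take a simple object $H$ supported on the orbit of $(o,y)$. For large $n$, the group $L_n$ fixes $y$ and acts trivially on $H_{o,y}$. Then, as representations of the stabilizer of $(o,y)$,
$$
(V_n\otimes H)_{o,y}=\ell^2(L_o/L_n)\otimes H_{o,y}\cong\ell^2(L_o/L_n)^{\oplus\dim H_{o,y}}.
$$
Therefore $w(s)=w(t)$ implies $\sigma_n*\delta_s=\sigma_n*\delta_t$ for all large $n$. If $m_0$ is a weak$^*$ cluster point of $(\sigma_n)_n$, it follows that $\PP_{m_0}$ maps $\ell^\infty(I)$ into $\ell^\infty(W)\circ w$. So $\PP_{m_1}\PP_{m_0}$ has rank at most two on $\ell^\infty(I)$, and $\kappa(G)\le2$ by Lemma~\ref{lem:kappa}.
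\end{proof}

\subsection{Nonamenable discrete groups}

Theorem~\ref{thm:equal} leaves open whether, for $\kappa(G)=\infty$, the whole algebra $B$ can embed into a Poisson boundary if we give up uniqueness of the stationary state. We do not settle this for general $G$, but for discrete groups the answer is negative. The construction below is in the spirit of the almost one-to-one extensions of Furstenberg and Weiss~\cite{FW}.

\begin{proposition}
Let $\Gamma$ be a nonamenable countable group and $\mu$ a generating measure. Then there is no equivariant unital $*$-homomorphism $C(\partial_{\mathrm F}\Gamma)\to H^\infty(\Gamma,\mu)$.
\end{proposition}

\begin{proof}
Suppose there is one. Composing it with $\hat\eps$, we get a stationary, hence quasi-invariant, measure $\nu$ on $X=\partial_{\mathrm F}\Gamma$ such that $L^\infty(X,\nu)$ embeds into $H^\infty(\Gamma,\mu)$. So $\nu$ is ergodic and $L^1(X,\nu)$ is separable. There are no atoms, since those of maximal mass would form a finite invariant set. Choose continuous functions $v_n\colon X\to\{\pm1\}$, $n\ge1$, that are dense in measure among all measurable $\pm1$-valued functions. Enumerate an orbit as $(x_n)_{n\ge1}$; it is dense in $X$.

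\smallskip
\textit{Step 1. Let $\nu'$ be a finite measure equivalent to $\nu$ on a nonnull set $D$. Then $D$ contains disjoint nonnull sets $E$ and $gE$, $g\in\Gamma$, such that $\frac12\le d\nu'(g\,\cdot)/d\nu'\le2$ on $E$.}

We may pass to a metrizable factor with the same measure algebra. If the claim fails, then the Radon--Nikodym weights of any two points of almost every orbit in $D$ differ by a factor greater than~$2$. The map sending a point to the next heavier one is then injective and at least doubles the measure. So the points at which all its iterates are defined form a null set, and almost every orbit in $D$ has a heaviest point. This gives a measurable transversal, which is impossible for a nonatomic ergodic measure.

\smallskip
\textit{Step 2. Construction of towers.} By a \emph{castle} we mean a finite disjoint union $Y$ of clopen sets $g_{ik}D_i$. The sets $D_i$ are its bases (with $g_{i1}=e$), and the finite sets $\{g_{ik}x\}_k$, $x\in D_i$, are its columns. Let $Y_0=X$ with one-point columns, and let $u_0=1$. We construct castles $Y_n\subset Y_{n-1}$ and continuous functions $u_n\colon Y_n\to\{\pm1\}$ such that
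\begin{enumerate}
\item[(a)] each column of $Y_n$ is a union of two columns of $Y_{n-1}$, on each of which $u_n/u_{n-1}$ is constant;
\item[(b)] $x_n\notin Y_n$ and $\nu(Y_n)>1/2$;
\item[(c)] if $u$ is measurable and $u=\pm u_n$ on each column of $Y_n$, then $\nu(\{u\ne v_n\})>1/12$.
\end{enumerate}

Let $D$ be the union of the bases of $Y_{n-1}$, and let $\nu'$ be the image of $\nu|_{Y_{n-1}}$ under the projection onto $D$. For $x\in D$ choose measurably a sign $\eta(x)$ such that $\eta(x)u_{n-1}=v_n$ on at least half of the column over $x$, with respect to the conditional measure. By Step~1, exhaustion and regularity, we can find finitely many mutually disjoint compact sets $E_l,g_lE_l\subset D$, of total $\nu'$-measure greater than $1/2$, with the Radon--Nikodym bound of Step~1. We can arrange that each of them lies in one base, that $\eta$ is constant on each, and that none of the columns over them contains $x_n$.

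Enlarge each $E_l$ to a clopen set $E_l'$ so that the sets $E_l'$ and $g_lE'_l$ are still disjoint, lie in the same bases and avoid the column of $x_n$. The columns of $Y_n$ are obtained by joining the columns over $x$ and $g_lx$, for $x\in E'_l$. Put $u_n=\eta(E_l)u_{n-1}$ on the first part and $u_n=-\eta(g_lE_l)u_{n-1}$ on the second. Then (a) and (b) hold. For $x\in E_l$, each of the functions $\pm u_n$ differs from $v_n$ on at least half of one of the two parts, and each part carries at least a third of the mass of the column. This gives (c).

\smallskip
\textit{Step 3. Conclusion.} By (b), the closed set $\bigcap_mY_m$ is nowhere dense. Define $u=u_m$ on $Y_m\setminus Y_{m+1}$ for $m\ge0$. As $X$ is extremally disconnected, $u$ extends to a continuous function $X\to\{\pm1\}$. By~(a), $u/u_n$ is constant on every column of $Y_n$ outside $\bigcap_mY_m$. By continuity it is constant on every column of $Y_n$. Now (c) shows that $\nu(\{u\ne v_n\})>1/12$ for all $n$, which contradicts the choice of $(v_n)_n$.
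\end{proof}

\section{Tensor categories}\label{sec:cat}

Let $\CC$ be a rigid C$^*$-tensor category with simple unit and countable $I=\Irr(\CC)$. We use the terminology of \cite[Section~4]{HHN}. Denote by $\Pi_\mu\CC$ the Poisson boundary of $\CC$ in the sense of~\cite{NY2}, whose morphisms are the $P_\mu$-harmonic morphisms of $\hat\CC$. Define $\kappa(\CC)$ as before, using the intrinsic dimensions. The following theorem extends \cite[Theorem~4.14]{HHN} for such categories.

\begin{theorem}
{\rm(1)} Every countable set of morphisms of $\partial_\FH\CC$ lies in a $\CC$-tensor subcategory $\A$ with separable morphism spaces and the following property. For generic $\mu$ there is a unique ucp transformation $\A\to\Pi_\mu\CC$, and it is a $\CC$-tensor functor that is isometric, with ultraweakly dense image, on the morphism spaces.

{\rm(2)} For generating $\mu$, the $\CC$-tensor categories $\partial_\FH\CC$ and $\Pi_\mu\CC$ are equivalent if and only if $\End_{\Pi_\mu\CC}(\un)$ is finite dimensional. Such a measure exists if and only if $\kappa(\CC)<\infty$, and then a generic measure has this property.
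\end{theorem}

\begin{proof}
Put $\B=\partial_\FH\CC$. In the proofs of the first statement of Theorem~\ref{thm:main} and of Theorem~\ref{thm:equal}, replace $N_U$, $A_U$, $B_U$ and $(H_\mu)_U$ by the endomorphism algebras of $U$ in $\hat\CC$, $\A$, $\B$ and $\Pi_\mu\CC$. Replace equivariant ucp maps by ucp transformations, and $G$-invariant states by states on $\A(\un)$. We check the inputs of these proofs.

The analogue of (P1) is \cite[Proposition~4.11]{HHN}. The formula for $\PP_\psi$ given in its proof is affine and weakly$^*$ continuous in $\psi$, and $P_\lambda$ corresponds to the state $\lambda$ on $\hat\CC(\un)=\ell^\infty(I)$.

From (P2) we used injectivity, isometry of ucp maps on $B$, and the identity $\pi T=\iota$. The first two hold for $\B$ by definition. The third holds because $\B$ is constructed in \cite[Theorem~4.10]{HHN} as the image of a minimal idempotent, so that the identity is its only ucp self-transformation.

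From (P3) we used the criterion for $\RR(H_\mu)\cong B$. The category $\Pi_\mu\CC$ is $\CC$-injective, being a retract of $\hat\CC$, so there are ucp transformations between $\B$ and $\Pi_\mu\CC$ in both directions. If $\Pi_\mu\CC$ has a unique stationary state, then its only ucp self-transformation is the identity, so these transformations are mutually inverse and define an equivalence. The converse follows from the rigidity of $\B$.

Section~\ref{ssec:center} uses only the tensor structure and applies without change. It remains to make two observations. Countably many morphisms generate, together with $\CC$, a $\CC$-tensor subcategory with separable morphism spaces. A ucp transformation that is multiplicative on all endomorphism algebras is a $\CC$-tensor functor, since $\A(U,V)$ is a corner of $\A(U\oplus V)$ and $S\otimes T=(S\otimes\iota)(\iota\otimes T)$.
\end{proof}

\end{document}
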